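\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Euclidean Artin groups via the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  McCammond and Sulway showed that an irreducible Artin group of
  euclidean type has a finite-dimensional classifying space, no
  torsion, trivial center and solvable word problem.  We give a short
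  proof that treats all types at once and needs no computer.  As in
  their work, the Artin group is embedded in a Garside group.  Here
  both the lattice property and the embedding come from elementary
  linear algebra with one nonsymmetric form on the root space.
\end{abstract}
\maketitle

\tableofcontents

The Coxeter groups that tile spheres and euclidean spaces are the basic
examples of their theory, and their Artin groups are the first ones to
ask about.  The spherical Artin groups were analyzed in 1972 by
Brieskorn and Saito \cite{BS} and by Deligne \cite{De}.  The euclidean
ones took four more decades.  After work of Squier on three generators
\cite{Sq} and of Digne on types $\wt A$ and $\wt C$ \cite{Di1,Di2}, Jon
McCammond and Robert Sulway answered the basic questions in every type
\cite{MS}.

Their proof builds on two earlier articles \cite{BM,Mc}.  Its two
hardest steps, a lattice property and an isomorphism between two
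presentations, rest on type-by-type checks that were done by computer
for the sporadic types.  The proof given here is uniform and can be
read by hand.  Beyond textbook facts about reflection groups, it quotes
only the basic structure theorem for Garside groups.  It does not
assume the spherical case.

Fix an irreducible euclidean Coxeter group, an arbitrary ordering of
its generators, and let $A$ be its Artin group.  The ordering
determines a set $P$ of subspaces of the root space with a partial
product.  We call such a structure a germ, and write $G(P)$ for the
group it presents.  The poset $P$ need not be a lattice, and the first
result repairs this.

\begin{main}[Garside completion]\label{main:garside}
  The germ $P$ is contained in a germ $Q$ that is a lattice, and $G(P)$
  injects into the Garside group $G(Q)$.
\end{main}

The second identifies $G(P)$, which is the dual Artin group of
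\cite{MS}.

\begin{main}[Standard and dual presentations]\label{main:iso}
  Sending each standard generator to the line through its simple root
  defines an isomorphism $A\to G(P)$.
\end{main}

Together they give the main result, which is \cite[Theorem~D]{MS}.

\begin{main}[Euclidean Artin groups]\label{main:artin}
  Let $A$ be an irreducible Artin group of euclidean type.  Then $A$
  has a finite-dimensional classifying space, it is torsion-free, its
  center is trivial, and its word problem is solvable.
\end{main}

The plan is that of McCammond and Sulway.  The completion by a product
of finite lattices, the projection used to find meets, the amalgamated
product and the computation of the center are their ideas.  Three
changes make the argument short.  First, a single induction, which
rotates the simple roots until a chosen root comes first, produces all
the meets we need in $P$.  Second, the finite lattices are found inside
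$P$ itself, so no crystallographic groups and no Artin groups of type
$B$ are required.  In particular, we do not reprove their realization
of the lattice inside a crystallographic group.  Third, one explicit
family of linear functionals, given in \eqref{eq:f}, verifies all the
dual relations in $A$ at once.

There are later proofs of some or all of these results.  Paolini and
Salvetti reproved the isomorphism in the course of proving the affine
$K(\pi,1)$ conjecture \cite{PS}, using the lattice of \cite{MS}.
Hanson and Reading reproved the lattice property through the
representation theory of tame hereditary algebras \cite{HR}.  Two
recent preprints of OpenAI prove the $K(\pi,1)$ conjecture and solve
the word problem for all Artin groups \cite{O1,O2}, and together with
\cite{JS} they imply Theorem~\ref{main:artin}.  Those results are much
more general, and their proofs use categorical actions built from
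fusion categories and a delicate height function.  We use none of this
work.

Our tools also have a history.  Dual presentations go back to
\cite{Be,BW}.  Euler forms and exceptional sequences come from
representation theory \cite{Ri,IS,HK}, and induction by rotating a
Coxeter element is used throughout \cite{RSp}.  For results close to
Lemma~\ref{lem:simple} see \cite{Ri,HK,We}, and for
Lemmas~\ref{lem:vertical} and~\ref{lem:cycles} see \cite{DR,RSt}.
Doubling a partial monoid by its complements also appears in \cite{HH}.
The lifts in Section~\ref{sec:B} are Dyer's Mikado braids (see
\cite{DG}), which were related to dual braids in spherical type by
Digne and Gobet \cite{DG,Go} and by Defant and Williams \cite{DW}.  We
know of no earlier use of the functionals \eqref{eq:f} for this
purpose.

\medskip\noindent\textbf{Overview:} Part~1 recalls germs and Garside
groups and defines $P$.  Part~2 finds meets in $P$ and describes its
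horizontal elements.  Part~3 proves the three theorems.

\part{Background}

\section{Germs and Garside groups}

We use the word germ in a narrower sense than usual.

\begin{defn}[Germs]
  A \emph{germ} is a set $R$ with a partially defined product, an
  identity $1$, an element $\Delta$ and a \emph{length}
  $\ell\colon R\to\Z_{\ge0}$ such that:
  \begin{itemize}
  \item[(G1)] $(xy)z$ is defined if and only if $x(yz)$ is, and then
    they are equal;
  \item[(G2)] each $x$ has unique \emph{complements} $x^*$ and ${}^*x$
    with $x\,x^*=\Delta={}^*x\,x$;
  \item[(G3)] $\ell(xy)=\ell(x)+\ell(y)$, and only $1$ has length $0$;
  \item[(G4)] $x$ is a left factor of $z$ if and only if it is a right
    factor of $z$.
  \end{itemize}
  We write $x\le z$ when $x$ is a factor of $z$.  The group $G(R)$ has
  generating set $R$ and a relation $x\cdot y=xy$ for each defined
  product.
\end{defn}

The following facts are formal.  The product is cancellative, and $xy$
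is defined exactly when $y\le x^*$.  The relation $\le$ is a partial
order with bounds $1$ and $\Delta$, and the two complement maps are
mutually inverse and reverse it.  Put $\theta(x)=x^{**}$.  Then
$xyz=\Delta$ if and only if $yz\,\theta(x)=\Delta$, so $\theta$ is an
automorphism of $R$, and $\theta(x)=\Delta^{-1}x\Delta$ in $G(R)$.  A
\emph{subgerm} is a subset that contains $1$ and is closed under
products and complements.  It is a germ with the induced order, since
$z=xy$ forces $y=({}^*z\,x)^*$ and $x={}^*(y\,z^*)$.  A direct product
of germs is a germ, and its group is the direct product of their
groups.

The next theorem is standard.  See \cite{Be} for finite germs and
\cite[Section~2]{Di2}, \cite{DDM} and \cite[Chapters I and VI]{DDGKM}
in general.  As in \cite{MS}, we allow a Garside group to have
infinitely many simple elements.

\begin{thm}[Garside groups]\label{thm:garside}
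  Let $R$ be a germ that is a lattice.  For $g,h\in G(R)$ write
  $g\le h$ when $g^{-1}h$ is a product of elements of $R$.  This is a
  lattice order, and $R$ embeds as its interval $[1,\Delta]$.  Every
  element of $G(R)$ has a unique \emph{normal form}
  $\Delta^m x_1\cdots x_r$ with $m\in\Z$,
  $x_i\in R\setminus\{1,\Delta\}$ and $x_i^*\wedge x_{i+1}=1$.
\end{thm}

The classifying space is that of \cite{Bes,CMW}.  We include the
argument because $R$ may be infinite.

\begin{cor}[Classifying spaces]\label{cor:space}
  If $R$ is a lattice, then every subgroup of $G(R)$ has a
  finite-dimensional classifying space and is therefore torsion-free.
\end{cor}

\begin{proof}
  Let $K$ be the complex whose simplices are the chains
  $g_0<\dots<g_r$ in $G(R)$ with $g_r\le g_0\Delta$.  Its dimension is
  at most $\ell(\Delta)$, and left multiplication is a free action
  because it preserves the order of the vertices.  Every finite
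  subcomplex lies in the full subcomplex $K_{a,b}$ on some interval
  $[\Delta^a,\Delta^b]$.  Put $\phi(g)=g\wedge\Delta^b$.  Right
  multiplication by $\Delta$ is an order automorphism, so a simplex of
  $K_{a,b+1}$ satisfies
  $g_r\le g_0\Delta\wedge\Delta^{b+1}=\phi(g_0)\Delta$.  Hence each
  chain $\phi(g_0)\le\dots\le\phi(g_i)\le g_i\le\dots\le g_r$ spans a
  simplex, and these prisms deform $K_{a,b+1}$ into $K_{a,b}$.  Since
  $K_{a,a}$ is a point, $K$ is contractible.
\end{proof}

\begin{lem}[Splitting]\label{lem:split}
  Let $R$ be a germ with an additive \emph{degree} $R\to\{0,1\}$ for
  which $\Delta$ has degree $1$.  Let $R_0$ be the part of degree $0$
  and $G(R_0)$ the group presented by its products.  Then the product
  on $R=R_0\sqcup R_0^*$ is determined by $R_0$ and $\theta|_{R_0}$,
  and $G(R)=G(R_0)\rtimes\langle\Delta\rangle$ with
  $\langle\Delta\rangle\cong\Z$.
\end{lem}

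\begin{proof}
  The products not in $R_0$ are given, for $a,b,x\in R_0$, by
  \[
    x\,a^*=b^*\iff bx=a,\qquad a^*x=b^*\iff x\,\theta(b)=\theta(a).
  \]
  Add the valid relations $x\Delta=\Delta\theta(x)$ for $x\in R_0$ to
  the presentation, and eliminate $a^*=a^{-1}\Delta$ for $a\ne1$.  Each
  relation on the left of an equivalence becomes the one on its right.
\end{proof}

\section{Roots and the Euler form}

In this section and the next, $W$ is either an irreducible euclidean
Coxeter group or, for the sake of induction, a proper standard
parabolic subgroup of one, which is finite.

\begin{defn}[Roots]
  Let $s_1,\dots,s_N$ be the generators of $W$ and put
  $w=s_1\cdots s_N$.  Let $V$ have basis $\alpha_1,\dots,\alpha_N$ and
  symmetric form $B(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$.  The
  \emph{roots} are the $W$-images of the $\alpha_i$, and the reflection
  in a root $\beta$ is $r_\beta(x)=x-B(x,\beta)\beta$.
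\end{defn}

We use standard facts from \cite{Bo,Hu}.  Every root is positive or
negative, and the roots in the span of some simple roots are those of
the corresponding parabolic subgroup.  If $W$ is finite, $B$ is
positive definite.  If $W$ is euclidean, $B$ is semidefinite and its
radical is spanned by a $W$-fixed vector $\delta$ with positive
coordinates.  The roots are then affine functions on the euclidean
space $\{p\in V^*\mid p(\delta)=1\}$ that vanish on the mirrors, and
every mirror has infinitely many parallel ones.  The group acts on
$V/\R\delta$ as a finite Weyl group $W_0$, and some maximal standard
parabolic subgroup maps isomorphically onto $W_0$.

Since $W_0$ is crystallographic, two roots with $B(\beta,\gamma)\le0$
have $B(\beta,\gamma)=-2\cos(\pi/m)$ with $m\in\{2,3,4,6,\infty\}$.
Linearly independent roots with pairwise nonpositive $B$ are therefore
the simple roots of a geometric representation.  In particular:
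\begin{itemize}
\item[(R)] every root obtained from such a set by its own reflections
  is, up to sign, a nonnegative combination of the set.
\end{itemize}

\begin{defn}[Euler form]
  The \emph{Euler form} is the nondegenerate bilinear form on $V$ for
  which $\eu{\alpha_i}{\alpha_j}$ is $0$ if $i<j$, is $1$ if $i=j$, and
  is $B(\alpha_i,\alpha_j)$ if $i>j$.  It satisfies
  $\eu xy+\eu yx=B(x,y)$.  So for each root $\beta$ we have
  $\eu\beta\beta=1$ and
  \begin{equation}\label{eq:flip}
    \eu{r_\beta x}{\beta}=-\eu\beta x,\qquad
    \eu{\beta}{r_\beta x}=-\eu x\beta .
  \end{equation}
\end{defn}

\begin{defn}[Frames]
  An \emph{exceptional basis} is a sequence of $N$ roots with
  $\eu{\beta_i}{\beta_j}=0$ for $i<j$.  It is a basis of $V$ because
  its Gram matrix is unitriangular.  A \emph{frame} is a subsequence of
  an exceptional basis.  A \emph{move} changes the sign of a root, or
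  replaces consecutive roots $(\beta,\gamma)$ by
  $(r_\beta\gamma,\beta)$ or by $(\gamma,r_\gamma\beta)$.  By
  \eqref{eq:flip}, moves preserve exceptional bases, and they can bring
  any subsequence, unchanged, to either end.  So they also preserve
  frames and their spans.  Frames related by moves are
  \emph{equivalent}.
\end{defn}

\begin{defn}[The germ $P$]
  Let $P$ be the set of subspaces spanned by frames.  The product
  $XY=X\oplus Y$ is defined when a frame of $X$ followed by a frame of
  $Y$ is a frame.  The choice of frames is irrelevant, because a
  segment of an exceptional basis may be replaced by any frame with the
  same span.  It follows that $P$ is a germ with identity $0$,
  $\Delta=V$, $\ell=\dim$, and
  \[
    U^*=\{y\mid\eu Uy=0\},\qquad {}^*U=\{y\mid\eu yU=0\}.
  \]
  We have $X\le U$ exactly when a frame of $X$ is a subsequence of a
  frame of $U$.  In general this is stronger than $X\subset U$.
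\end{defn}

\begin{lem}[Coxeter elements]\label{lem:cox}
  Let $(\beta_1,\dots,\beta_m)$ be a frame of $U$ and let
  $u=r_{\beta_1}\cdots r_{\beta_m}$.  Then $\eu{ux}y=-\eu yx$ for
  $x\in V$ and $y\in U$, and $u$ permutes the frames of $U$.  In
  particular, the reflections of every exceptional basis have product
  $w$, the element $w$ preserves the Euler form, its fixed space is the
  radical of $B$, and $\theta(U)=w^{-1}U$.
\end{lem}

\begin{proof}
  The reflection $r_{\beta_j}$ preserves $\eu\cdot{\beta_i}$ if $j<i$
  and preserves $\eu{\beta_i}\cdot$ if $j>i$.  With \eqref{eq:flip}
  this gives the formula for $y=\beta_i$.  Applying it twice shows that
  $u$ preserves the form on $U$.  Since $u$ also preserves $U$ and the
  roots, it permutes the frames.  The rest follows from the case $U=V$
  and nondegeneracy.
\end{proof}

\begin{rem}[Dual Artin groups]
  The group $G(P)$ is generated by the lines in $P$, subject to the
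  relations that all exceptional bases have the same product.  By the
  transitivity of the Hurwitz action \cite{IS}, exceptional bases are,
  up to signs, the shortest factorizations of $w$ into reflections.  So
  $G(P)$ is the dual Artin group.  We do not use this identification.
\end{rem}

\part{The structure of the germ}

\section{Rotation and meets}

The inductions in this section all pass from $V$ to a hyperplane
obtained as follows.

\begin{defn}[Rotation]
  Put $\Pi_1=(\alpha_1,\dots,\alpha_N)$.  If
  $\Pi_j=(\rho_j,\beta_2,\dots,\beta_N)$, put
  $\Pi_{j+1}=(r_{\rho_j}\beta_2,\dots,r_{\rho_j}\beta_N,-\rho_j)$.
  This step is reversible, so it defines $\Pi_j$ and $\rho_j$ for all
  $j\in\Z$.  Each $\Pi_j$ is both an exceptional basis and a simple
  system, and $\Pi_{j+N}=w\Pi_j$.  Let $\Phi_j$ be its set of positive
  roots.  Then $\Phi_{j+1}$ is $\Phi_j$ with $\rho_j$ replaced by
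  $-\rho_j$.  The functional $\eu{\rho_j}\cdot$ is the first coordinate
  in the basis $\Pi_j$, and $\eu\cdot{-\rho_j}$ is the last coordinate
  in $\Pi_{j+1}$.  Hence
  \begin{equation}\label{eq:sign}
    \eu{\rho_j}\gamma\ge0\ \text{ for }\gamma\in\Phi_j,\qquad
    \eu\gamma{\rho_j}\le0\ \text{ for }\gamma\in\Phi_{j+1}.
  \end{equation}
  The hyperplane $H_j=(\R\rho_j)^*$ is spanned by the last $N-1$ roots
  of $\Pi_j$.  They are the ordered simple roots of a finite Coxeter
  group, whose Euler form is the restriction of ours and whose germ is
  the interval $[0,H_j]$ of $P$.
\end{defn}

\begin{defn}[Horizontal and vertical]
  If $W$ is euclidean, put $d=\eu\cdot\delta=-\eu\delta\cdot$.  This
  functional is nonzero, is $w$-invariant, and kills $\delta$.  A root
  or subspace is \emph{horizontal} if $d$ vanishes on it, and the other
  roots are \emph{vertical}.  If $W$ is finite, we call every root
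  vertical.  In both cases a nonempty exceptional basis contains a
  vertical root.
\end{defn}

\begin{lem}[Vertical roots]\label{lem:vertical}
  The vertical roots are the roots $\pm\rho_j$.  If $W$ is euclidean,
  then $d(\rho_j)>0$, the $\rho_j$ are distinct, and $\Phi_j$ consists
  of the $\rho_m$ with $m\ge j$, the $-\rho_m$ with $m<j$, and the
  positive horizontal roots.
\end{lem}

\begin{proof}
  A root $\beta$ that is not one of the $\pm\rho_j$ has the same sign
  in every system $\Pi_j$, so all the roots $w^m\beta$ have the same
  sign.  If $W$ is finite, the sum of this orbit is a nonzero vector
  fixed by $w$, which is impossible.  If $W$ is euclidean, some $w^h$
  with $h>0$ is trivial on $V/\R\delta$, so
  $w^{mh}\beta=\beta+mc\delta$ for a constant $c$ and all $m\in\Z$.
  The signs force $c=0$.  Thus the orbit is finite, its sum is a
  multiple of $\delta$, and $d(\beta)=0$.

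  Conversely, $d(\rho_j)$ is a coordinate of $\delta$ in the simple
  system $\Pi_j$, so it is positive.  Hence no $\rho_j$ equals a
  $-\rho_m$, and each root changes sign at most once as $j$ increases.
\end{proof}

Call a frame \emph{$j$-simple} if it lies in $\Phi_j$ and
$\eu\beta\gamma\le0$ for all distinct members $\beta,\gamma$.
Equivalently, $B(\beta,\gamma)\le0$ for these pairs.

\begin{lem}[Simple frames]\label{lem:simple}
  Let $U\in P$.
  \begin{enumerate}
  \item If $\rho_j\in U$, every $j$-simple frame of $U$ contains
    $\rho_j$.
  \item For every $j$, each frame of $U$ is equivalent to a $j$-simple
    one.
  \item Any two frames of $U$ are equivalent.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Write $\rho_j=\sum c_i\beta_i$ in such a frame.  By
  \eqref{eq:sign},
  \[
    0\le\eu{\rho_j}{\beta_i}=c_i+\sum_{m>i}c_m\eu{\beta_m}{\beta_i},
  \]
  so $c_i\ge0$ by downward induction on $i$.  As
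  $\sum c_i\eu{\beta_i}{\rho_j}=1$, some $\eu{\beta_i}{\rho_j}$ is
  positive.  Then $\beta_i\in\Phi_j\setminus\Phi_{j+1}=\{\rho_j\}$.

  (2) We first show that one value of $j$ suffices.  A $j$-simple frame
  that omits $\rho_j$ is $(j+1)$-simple.  If it contains $\rho_j$, then
  \eqref{eq:sign} forces $\eu{\rho_j}\beta=0$ for its other members.
  So $\rho_j$ is $B$-orthogonal to its predecessors and can be put
  first without changing them.  Moving it from there to the end and
  changing its sign applies $r_{\rho_j}$ to every member, and the
  result is $(j+1)$-simple.  The step from $j+1$ to $j$ is symmetric.

  We now prove (2) and (3) by induction on $N$, the case $N=0$ being
  empty.  Place the given frame at the end of an exceptional basis, and
  choose a vertical root $\pm\rho_j$ in that basis.  If this root
  precedes the frame, then $U\le H_j$ and induction applies.  Otherwise
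  the frame is equivalent to $\rho_j$ followed by a frame of
  $U\cap H_j\in[0,H_j]$.  By induction we may take the latter to be
  $j$-simple.  Since $B(\rho_j,\cdot)\le0$ on $\Phi_j\cap H_j$, the
  whole frame is then $j$-simple, which proves (2).  By (2) and (1),
  any other frame of $U$ is also equivalent to $\rho_j$ followed by a
  frame of $U\cap H_j$, so induction gives (3).
\end{proof}

Part (3) and fact (R) have the following consequence.

\begin{cor}[Cones]\label{cor:cone}
  If $X\le U$, then each root in a frame of $X$ is, up to sign, a
  nonnegative combination of any $j$-simple frame of $U$.
\end{cor}

\begin{defn}[Elliptic elements]
  An element $U\in P$ is \emph{elliptic} if $W$ is finite or
  $\delta\notin U$.  In the euclidean case $U$ fails to be elliptic
  exactly when ${}^*U$, or equivalently $U^*$, is horizontal.
  Horizontal elements are elliptic, since the Euler form is
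  nondegenerate on each element of $P$.  If $U\ne V$ is elliptic, a
  frame of ${}^*U$ contains a vertical root, so $U\le H_j$ for some
  $j$.  In particular, an elliptic element contains only finitely many
  roots.
\end{defn}

\begin{lem}[Inclusion]\label{lem:incl}
  If $U$ is elliptic, then $\R\beta\le U$ for every root $\beta\in U$,
  and $X\le U$ for every $X\in P$ contained in $U$.
\end{lem}

\begin{proof}
  Passing to some $H_j$, we may assume that $W$ is finite.  Then
  $\pm\beta=\rho_m$ for some $m$, and this root belongs to an
  $m$-simple frame of $U$.  If $\beta$ begins a frame of $X$, we can
  therefore write $X=(\R\beta)X'$ and $U=(\R\beta)U'$.  Intersecting
  $X\subset U$ with $(\R\beta)^*$ gives $X'\subset U'$, and we induct
  on $\dim X$.
\end{proof}

\begin{prop}[Meets]\label{prop:meets}
  An elliptic element $U$ has a meet with every $Y\in P$.  If $W$ is
  euclidean, there is also a greatest horizontal element $U_-\le U$.
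\end{prop}

\begin{proof}
  Let $f$ be a linear functional that is nonnegative on a $j$-simple
  frame of $Y$, and let $Y_f\le Y$ be spanned by the members killed by
  $f$.  By Corollary~\ref{cor:cone}, every $X\le Y$ with $f(X)=0$ is
  contained in $Y_f$.  If $Y_f$ is elliptic, Lemma~\ref{lem:incl} makes
  it the greatest such $X$.

  The choice $f=\eu{\rho_j}\cdot$ shows that $Y\wedge H_j$ exists.
  Either $U=V$, or $U\le H_j$ for some $j$ and $U\wedge(Y\wedge H_j)$
  exists by induction on $N$.  For the second claim, choose $j$ so that
  $U$ contains no $\rho_m$ with $m<j$.  Then $d\ge0$ on $U\cap\Phi_j$
  by Lemma~\ref{lem:vertical}, and we take $Y=U$ and $f=d$.
\end{proof}

\section{Horizontal elements}

From now on $W$ is euclidean.  We show that the horizontal part of $P$
is a direct product, and that each factor together with its complements
forms a lattice.

\begin{defn}[Components]
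  The reflections in horizontal roots are exactly those that preserve
  $d$, so they are all the reflections of the group they generate.
  Each of their mirrors has parallel ones, so this group is a product
  of irreducible euclidean Coxeter groups \cite[V.3]{Bo}.  Let
  $\Xi_1,\dots,\Xi_k\subset\Phi_1$ be the simple systems of the
  factors, $\Xi$ their union, and $V_i$ the span of $\Xi_i$.  Thus
  $\Xi_i$ is a basis of $V_i$ in which $\delta$ has positive
  coordinates, the $V_i$ are $B$-orthogonal and hence independent
  modulo $\delta$, and every positive horizontal root is a nonnegative
  combination of one $\Xi_i$.  If there are no horizontal roots, as in
  type $\wt A_1$, we put $k=1$, $\Xi_1=\emptyset$ and $V_1=T=0$, and
  this section has nothing to prove.
\end{defn}

\begin{lem}[Cycles]\label{lem:cycles}
  The element $w$ permutes each $\Xi_i$ in a single cycle.  Some
  $T\in P$ has a frame consisting of all but one root from each
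  $\Xi_i$.  For $\xi,\eta\in\Xi$, the number $\eu\eta\xi$ is $1$ if
  $\eta=\xi$, is $-1$ if $\eta=w\xi$, and is $0$ otherwise.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:vertical}, $w$ permutes the positive horizontal
  roots, so it permutes $\Xi$.  Its image in $W_0$ fixes $d$, and is
  therefore a product of reflections that fix $d$
  \cite[Theorem~1.12]{Hu}.  Hence $w$ preserves each $V_i$.  The sum of
  an orbit in $\Xi_i$ is fixed by $w$, so it is a multiple of $\delta$
  and the orbit is all of $\Xi_i$.

  Let $H\in P$ be spanned by the simple roots of a standard parabolic
  subgroup that maps isomorphically onto $W_0$, and put $T=H_-$.  Since
  $H$ is a coordinate hyperplane, the positive horizontal roots in $H$
  are nonnegative combinations of $\Xi\cap H$.  This set omits a root
  from each $\Xi_i$ because $\delta\notin H$.  It omits only one,
  because every root is congruent modulo $\delta$ to a root in $H$.
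  Each of its roots spans a line below $H$, hence below $T$.  By
  Corollary~\ref{cor:cone}, the set $\Xi\cap H$ and a $1$-simple frame
  of $T$ generate the same simplicial cone, so they coincide.

  Fix $\xi$.  We have $\eu\xi\xi=1$ and, by Lemma~\ref{lem:cox},
  $\eu{w\xi}\xi=-1$.  As $\eta$ runs over any one cycle, the numbers
  $\eu\eta\xi$ sum to a multiple of $\eu\delta\xi=0$.  If $\eta$ is a
  third root in the cycle of $\xi$, some power of $w$ carries both into
  the simple frame of $T$, so $\eu\eta\xi\le0$.  These numbers must
  therefore vanish.  On any other cycle
  $\eu{w\eta}\xi=-\eu\xi\eta=\eu\eta\xi$, so the numbers are equal and
  again vanish.
\end{proof}

\begin{defn}[Arcs]\label{def:arcs}
  Let $\Hor$ be the set of horizontal elements of $P$, let $\Hor_i$
  consist of those contained in $V_i$, and put $T_i=T\cap V_i\in\Hor_i$.
  The \emph{support} of $X\in\Hor_i$ is the least subset of $\Xi_i$
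  whose span contains $X$.  It is a proper subset.  Indeed $X\le H_j$
  for some $j$, and $\eu{\rho_j}\cdot$ is nonnegative on $\Xi_i$, so it
  vanishes on the support, while it is positive on $\delta$.  Hence
  $X\le w^mT_i$ for some $m$, the set $\Hor_i$ is finite, and $0$ is
  its only element fixed by $\theta$.

  Number $\Xi_i$ as $\xi_1,\dots,\xi_p$ with $w\xi_a=\xi_{a+1}$, so
  that $\xi_p$ is outside the support of $X$.  The other $\xi_a$ form a
  simple system of type $A_{p-1}$.  So the positive roots in $X$ are
  \emph{arcs} $[a,b]=\xi_a+\dots+\xi_b$ with $1\le a\le b<p$.  For arcs
  $I=[a,b]$ and $J=[a',b']$ in this range, with indicator functions
  $\chi_I$ and $\chi_J$, Lemma~\ref{lem:cycles} gives
  \begin{equation}\label{eq:arcs}
    \eu IJ=\chi_I(a')-\chi_I(b'+1)=\chi_J(b)-\chi_J(a-1).
  \end{equation}
\end{defn}

\begin{lem}[Products]\label{lem:products}
  The map $(X_1,\dots,X_k)\mapsto X_1+\dots+X_k$ is a bijection
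  $\Hor_1\times\dots\times\Hor_k\to\Hor$ under which the partial
  products correspond.
\end{lem}

\begin{proof}
  Adjacent roots from different components can be interchanged in any
  frame.  So each $X\in\Hor$ is a product of elements $X_i\in\Hor_i$,
  and $X_i=X\cap V_i$ because $\delta\notin X$.  It remains to show
  that every product $X_1\cdots X_k$ is defined, and it is enough to do
  so for $X_i=w^{m_i}T_i$.  We start from $T$ and change one exponent
  at a time.  Suppose that $X_i\le Y^*$, where $Y$ is the product of
  the other factors.  Let $y$ and $u$ be the products of the
  reflections in frames of $Y$ and $Y^*$.  Then $w=yu$ and $y$ fixes
  $V_i$ pointwise, so $u$ agrees with $w$ on $V_i$.  As $u$ permutes
  the frames of $Y^*$, we get $w^mX_i=u^mX_i\le Y^*$ for every $m$.
\end{proof}

\begin{defn}[Doubles]
  Put $D=\Hor\sqcup\Hor^*$ and $F_i=\Hor_i\sqcup\Hor_i^*$.  The sets
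  $\Hor$ and $\Hor_i$ are closed under products, factors and
  $\theta^{\pm1}$, so $\Hor^*$ and $\Hor_i^*$ are closed upward in $P$.
  Thus $D$ and $F_i$ are subgerms of $P$.  Give degree $0$ to their
  horizontal elements and degree $1$ to the others.  This is additive,
  since two subspaces that contain $\delta$ have no product.
\end{defn}

\begin{lem}[Finite lattices]\label{lem:finite}
  Each $F_i$ is a lattice.
\end{lem}

\begin{proof}
  It suffices to find meets.  If one of two elements lies in $\Hor_i$,
  their meet in $P$ exists and lies in $\Hor_i$.  So consider $X^*$ and
  $Y^*$ with $X,Y\in\Hor_i$.  Suppose first that $X$ and $Y$ have an
  upper bound in $\Hor_i$, and let $Z$ be a minimal one.  Its meet with
  any other upper bound is again an upper bound, so $Z=X\vee Y$ and
  $Z^*=X^*\wedge Y^*$.

  Otherwise the arcs in $X$ and $Y$ form a family $\mathcal I$ that
  covers the cycle $\Xi_i$, and every lower bound of $X^*$ and $Y^*$ in
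  $F_i$ lies in $\Hor_i$.  Let $\mathcal J$ be the family of arcs in
  these lower bounds.  If $\mathcal J$ does not cover the cycle, they
  all lie below one element $Z=w^mT_i$, and $(Z\wedge X^*)\wedge Y^*$
  is the required meet.

  Suppose that $\mathcal J$ does cover it.  Each pair $(I,J)$ in
  $\mathcal I\times\mathcal J$ is a frame by Lemma~\ref{lem:incl}, so
  it can be numbered as in \eqref{eq:arcs}, and $\eu IJ=0$.  Take a
  longest arc in $\mathcal I\cup\mathcal J$.  If it is
  $J=[a',b']\in\mathcal J$, choose $I\in\mathcal I$ containing $b'+1$.
  Then $I$ contains $a'$ and is longer than $J$.  If it is
  $I=[a,b]\in\mathcal I$, choose $J\in\mathcal J$ containing $a-1$.
  Then $J$ contains $b$ and is longer than $I$.  Both are
  contradictions.
\end{proof}

\part{Main theorems}

\section{Proof of Theorem A: Garside completion}

We enlarge $P$ by allowing the components to have different degrees.

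\begin{defn}[The germ $Q$]
  Let $F=F_1\times\dots\times F_k$, a finite lattice.  By
  Lemmas~\ref{lem:split} and~\ref{lem:products}, the rules
  $X\mapsto(X_1,\dots,X_k)$ and $X^*\mapsto(X_1^*,\dots,X_k^*)$
  identify $D$ with the subgerm of $F$ formed by the tuples whose
  entries have equal degrees.  Let $Q$ be the union of $P$ and $F$
  along $D$.  A product is defined in $Q$ when it is defined in $P$ or
  in $F$.

  To check (G1), suppose that $(xy)z$ is formed using one product from
  $P$ and one from $F$.  Then $xy\in D$.  If $xy\in\Hor$ then
  $x,y\in\Hor$, and if $xy\in\Hor^*$ then $z\in\Hor$.  Either way one
  of the products takes place in $D$, so both take place in the same
  germ.  The case of $x(yz)$ is symmetric.  Axioms (G2) and (G4) are
  inherited.  For (G3), put $n_i=\dim T_i+(N-\dim T)/k$.  In $F_i$ give
  $X\in\Hor_i$ the length $\dim X$, and give $X^*$ the length
  $n_i-\dim X>0$.  Summing over $i$ gives an additive length on $F$
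  that agrees with $\dim$ on $D$.  Multiplying all lengths by $k$ makes
  them integers.
\end{defn}

Both $P$ and $F$ are subgerms of $Q$, and two comparable elements lie
in a common one.  The set $M=P\setminus D$ consists of the elliptic
elements that are not horizontal, and it is closed under complements.
By Proposition~\ref{prop:meets}, each $U\in M$ has a greatest element
$U_-$ of $F$ below it.  Taking complements, it also has a least element
$U_+$ of $F$ above it.

\begin{prop}[Lattice]\label{prop:lattice}
  The germ $Q$ is a lattice, and meets in $F$ remain meets in $Q$.
\end{prop}

\begin{proof}
  By complementation it suffices to find meets.  If $x,y\in F$, then
  any lower bound $U\in M$ lies below the lower bound $U_+\in F$, so
  the meet in $F$ is the meet in $Q$.  Now let $U\in M$.  For $y\in P$,
  all common lower bounds lie in $P$ and Proposition~\ref{prop:meets}
  applies.  For $y\notin P$, they all lie in $F$ and the meet is
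  $U_-\wedge y$.
\end{proof}

The next result completes the proof of Theorem~\ref{main:garside}.  Let
$\Delta_i\in F$ have entry $V$ in position $i$ and $0$ elsewhere.

\begin{thm}[Amalgam]\label{thm:amalgam}
  The group $G(Q)$ is the amalgamated product $G(P)*_{G(D)}G(F)$.  In
  particular $G(P)$ and $G(F)$ inject into $G(Q)$ and intersect in
  $G(D)$.  An element $\Delta_1^{m_1}\cdots\Delta_k^{m_k}$ lies in
  $G(D)$ only if its exponents are equal.
\end{thm}

\begin{proof}
  The presentations show that $G(Q)$ is the pushout of
  $G(P)\leftarrow G(D)\to G(F)$, so we need both maps to be injective.
  By Lemmas~\ref{lem:split} and~\ref{lem:products}, the second map is
  \[
    \Bigl(\prod_i G(\Hor_i)\Bigr)\rtimes\langle\Delta\rangle
    \longrightarrow
    \prod_i\bigl(G(\Hor_i)\rtimes\langle\Delta_i\rangle\bigr),
    \qquad \Delta\mapsto\Delta_1\cdots\Delta_k .
  \]
  This is injective, and it gives the last claim.  By
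  Proposition~\ref{prop:lattice}, normal forms in $G(F)$ remain normal
  in $G(Q)$, so $G(F)$ injects into $G(Q)$.  Thus $G(D)\to G(Q)$ is
  injective, and it factors through $G(P)$.
\end{proof}

\section{Proof of Theorem B: Standard and dual presentations}
\label{sec:B}

Let $\sigma_1,\dots,\sigma_N$ be the standard generators of $A$.  The
main task is to lift reflections to $A$ so that all exceptional bases
have the same product.  Positive roots in this section are those of
$\Phi_1$, and $\Inv(x)$ is the set of positive roots made negative by
$x^{-1}$.

\begin{defn}[Signed lifts]
  Call $f\in V^*$ \emph{generic} if it vanishes on no root.  For such
  an $f$ and a word $x=s_{i_1}\cdots s_{i_m}$, let $\varepsilon_t=\pm1$
  be the sign of $f$ on the root
  $s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$, and put
  $L_f(x)=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_m}^{\varepsilon_m}$.
\end{defn}

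\begin{lem}[Cocycle]\label{lem:cocycle}
  The element $L_f(x)\in A$ depends only on $x\in W$ and the signs of
  $f$ on $\Inv(x)$, and $L_f(xy)=L_f(x)L_{f\circ x}(y)$.
\end{lem}

\begin{proof}
  The product rule holds for words, so independence of the word need
  only be checked on the Coxeter relations.  The word $s_is_i$ gives
  opposite roots and lifts to $1$.  The two alternating words of length
  $m=m_{ij}<\infty$ list the same roots in opposite orders.  These
  roots are in angular order in a half-plane, so their signs change at
  most once.  After exchanging the words if necessary, the lifts are
  therefore $ab^{-1}$ and $c^{-1}e$, where $a,e$ are positive words of
  some length $q$ and $b,c$ are positive words of length $m-q$.  The
  words $ca$ and $eb$ are the two alternating words of length $m$, so
  the lifts agree.  Finally, a reduced word for $x$ lists the roots of
  $\Inv(x)$.
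\end{proof}

Write $\gamma\to\eta$ when $\eu\gamma\eta\ge0\ge\eu\eta\gamma$.  For a
positive root $\beta$, the involution $\gamma\mapsto-r_\beta\gamma$
divides $\Inv(r_\beta)\setminus\{\beta\}$ into pairs
$\{\gamma,\gamma'\}$, and $\gamma+\gamma'$ is a positive multiple of
$\beta$.

\begin{lem}[Ordering the pairs]\label{lem:pairs}
  Let $\beta$ be a positive root with $\R\beta\in P$.  Each of its
  pairs has an ordering $(\gamma,\gamma')$ with the following property.
  If $\eta$ is a positive root that lies in a common frame with
  $\beta$, possibly $\beta$ itself, then $\gamma\to\eta$ or
  $\eta\to\gamma'$.
\end{lem}

\begin{proof}
  Order the positive roots, leaving the horizontal ones tied, by
  \[
    \rho_1\prec\rho_2\prec\dots\prec\{\text{horizontal roots}\}
    \prec\dots\prec-\rho_{-1}\prec-\rho_0 .
  \]
  If $\mu\prec\nu$, then either $\mu=\rho_j$ and
  $\nu\in\Phi_j\cap\Phi_{j+1}$, or $\nu=-\rho_j$ and
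  $\mu\in\Phi_j\cap\Phi_{j+1}$.  In both cases $\mu\to\nu$ by
  \eqref{eq:sign}.  If the two roots of a pair are not both horizontal,
  order them so that $\gamma\prec\gamma'$.  Then every $\eta$ satisfies
  $\gamma\prec\eta$ or $\eta\prec\gamma'$.

  If both are horizontal, then $\beta$ is an arc and they cut it into
  two arcs.  Let $\gamma$ be the initial one.  A vertical $\eta$ again
  satisfies $\gamma\prec\eta$ or $\eta\prec\gamma'$, and a horizontal
  $\eta$ in another component pairs to zero with both.  In the
  remaining case $\beta$ and $\eta$ span an element of $\Hor_i$, so all
  the arcs involved can be numbered as in \eqref{eq:arcs}.  That
  formula shows that $I\to J$ whenever $I$ precedes $J$
  lexicographically.  Since $\gamma$ precedes $\gamma'$, either
  $\gamma$ precedes $\eta$ or $\eta$ precedes $\gamma'$.
\end{proof}

\begin{prop}[Lifting reflections]\label{prop:lift}
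  There are elements $\lambda(\beta)\in A$, one for each positive root
  with $\R\beta\in P$, such that $\lambda(\alpha_i)=\sigma_i$ and
  \[
    \lambda(\beta_1)\cdots\lambda(\beta_N)=\sigma_1\cdots\sigma_N
  \]
  for every exceptional basis of positive roots.
\end{prop}

\begin{proof}
  Given such a basis and positive numbers $c_1,\dots,c_N$, put
  \begin{equation}\label{eq:f}
    f_i(x)=\sum_{m\ge i}c_m\eu x{\beta_m}-\sum_{m<i}c_m\eu{\beta_m}x .
  \end{equation}
  The reflection $r_{\beta_i}$ preserves each term with $m\ne i$, and
  \eqref{eq:flip} then gives $f_i\circ r_{\beta_i}=f_{i+1}$.  The
  functionals $\eu\cdot{\beta_m}$ form a basis of $V^*$, so we can
  choose the $c_m$ to make $f_1$, and hence every $f_i$, generic.  By
  Lemmas~\ref{lem:cox} and~\ref{lem:cocycle},
  \[
    L_{f_1}(w)=L_{f_1}(r_{\beta_1})\cdots L_{f_N}(r_{\beta_N}).
  \]

  The word $s_1\cdots s_N$ lists the roots
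  $\rho_t=s_1\cdots s_{t-1}\alpha_t$.  The number $\eu{\rho_t}x$ is the
  $\alpha_t$-coordinate of $s_{t-1}\cdots s_1x$, which is also that of
  $x$.  Hence $f_1(\rho_t)>0$, and the left side is
  $\sigma_1\cdots\sigma_N$.

  We claim that the signs of $f_i$ on $\Inv(r_\beta)$ depend only on
  $\beta=\beta_i$.  First, $f_i(\beta)=c_i>0$.  Next let
  $(\gamma,\gamma')$ be a pair ordered as in Lemma~\ref{lem:pairs}, so
  that $\gamma\to\beta_m$ or $\beta_m\to\gamma'$ for each $m$.  For
  $m\ne i$, the $m$-th term of \eqref{eq:f} vanishes on $\beta$, so it
  takes opposite values on $\gamma$ and $\gamma'$.  Either alternative
  then makes it nonnegative on $\gamma$ and nonpositive on $\gamma'$.
  For $m=i$, equation \eqref{eq:flip} gives
  $\eu{\gamma'}\beta=\eu\beta\gamma$ and
  $\eu\beta{\gamma'}=\eu\gamma\beta$.  So the two alternatives are
  equivalent, both hold, and the conclusion is the same.  Therefore
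  $f_i(\gamma)>0>f_i(\gamma')$, which proves the claim.

  By Lemma~\ref{lem:cocycle}, the element
  $\lambda(\beta)=L_{f_i}(r_\beta)$ depends only on $\beta$.  It equals
  $\sigma_t$ when $\beta=\alpha_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:iso}]
  For $U\in P$, let $\lambda(U)$ be the product of the lifts along a
  frame of positive roots.  Appending a fixed frame of $U^*$ and
  applying Proposition~\ref{prop:lift} shows that the choice does not
  matter.  This defines a homomorphism $\lambda\colon G(P)\to A$.

  Let $i<j$ with $m=m_{ij}<\infty$.  Repeatedly applying the move
  $(\beta,\gamma)\mapsto(\gamma,r_\gamma\beta)$ to
  $(\alpha_i,\alpha_j)$ gives lines
  $x_1=\R\alpha_i,\ x_2=\R\alpha_j,\ x_3,\dots$ with
  $x_tx_{t+1}=x_1x_2$ and $x_{m+1}=x_1$.  In $G(P)$ the line $x_{t+2}$
  is the conjugate of $x_t$ by $x_1x_2$, so $x_{m+1}=x_1$ is the braid
  relation between $x_1$ and $x_2$.  Hence $\sigma_i\mapsto\R\alpha_i$
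  defines a homomorphism $A\to G(P)$, and $\lambda$ is a left inverse
  for it.  It is onto because, by Lemma~\ref{lem:simple}, every
  exceptional basis is obtained from $\Pi_1$ by moves, and a move only
  conjugates one line by its neighbor.
\end{proof}

\section{Proof of Theorem C: Euclidean Artin groups}

We now regard $A=G(P)$ as a subgroup of $G(Q)$.  One finiteness
statement serves for both the word problem and the center.

\begin{lem}[Orbits]\label{lem:orbits}
  Each $U\in M$ is comparable to only finitely many elements of $Q$.
  The powers of $\theta$ act freely on $M$ with finitely many orbits.
\end{lem}

\begin{proof}
  Both $U$ and $U^*$ are elliptic, so they contain finitely many roots
  and have finitely many factors.  There are finitely many orbits
  because $U$ lies below some $H_j$ and $H_{j+N}=wH_j$.  Finally, $U$
  contains some $\rho_j$, and for $m\ne0$ the orbit of $\rho_j$ under
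  $w^m$ is infinite by Lemma~\ref{lem:vertical}.  So $w^mU\ne U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:artin}]
  The classifying space and the absence of torsion follow from
  Theorems~\ref{main:garside} and~\ref{main:iso} and
  Corollary~\ref{cor:space}.

  For the word problem, name each element of $M$ by an orbit
  representative and a power of $\theta$.  Since $F$ is finite,
  Lemma~\ref{lem:orbits} shows that the factorizations $xyz=\Delta$ in
  $Q$ form finitely many $\theta$-orbits.  A finite table therefore
  determines all products and complements.  A meet is computed either
  in $F$ or by listing the finitely many factors of an element of $M$.
  So normal forms can be recognized.  Given a word in the $\sigma_i$,
  enumerate the words equal to it in $G(Q)$ until a normal form
  appears.  The word is trivial exactly when that normal form is empty.

  Finally, let $z$ be central in $A$.  It commutes with $\Delta$, and
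  $\theta$ carries normal forms to normal forms, so $\theta$ fixes each
  factor in the normal form of $z$.  By Lemma~\ref{lem:orbits} these
  factors lie in $F$, and by Definition~\ref{def:arcs} each of their
  entries is $0$ or $V$.  Thus $z=\Delta_1^{m_1}\cdots\Delta_k^{m_k}$.
  As $z$ lies in $G(P)\cap G(F)=G(D)$, Theorem~\ref{thm:amalgam} gives
  $z=\Delta^m$ for some $m$.  Then $\theta^m$ fixes
  $\sigma_1=\R\rho_1$.  Since $w^{-m}\rho_1=\rho_{1-mN}$,
  Lemma~\ref{lem:vertical} forces $m=0$, and $z=1$.
\end{proof}

\end{document}
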